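\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\G{\mathcal{G}}
\def\Z{\mathcal{Z}}
\def\ZK{\Z_\K}
\def\DJ{\mathit{DJ}}
\def\H{\widetilde{H}}
\def\ev{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Finite generation of homotopy groups]{Finite generation of the homotopy groups of polyhedral products and suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whitehead products and compositions make the homotopy groups of a space into a $\Pi$-algebra. For every simplicial complex $\K$ we prove that the $\Pi$-algebra of the Davis--Januszkiewicz space $\DJ(\K)$ either is finitely presented or needs exponentially many generators. The first case occurs exactly when the loop space of the moment-angle complex is a product of spheres and loops on spheres. The same dichotomy holds for toric manifolds, where the second case first appears in complex dimension five. We also prove that a simply connected finite suspension has a finitely generated $\Pi$-algebra if and only if it is a wedge of spheres. This is an unstable counterpart of a consequence of Freyd's generating hypothesis.
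\end{abstract}

\maketitle

\section{Introduction}

Fix a simplicial complex $\K$ on $[m]=\{1,\dots,m\}$, with $m\ge2$ and no ghost vertices. Two polyhedral products attached to it are central in toric topology~\cite{bp}: the \emph{moment-angle complex} and the \emph{Davis--Januszkiewicz space},
\[
 \ZK=(D^2,S^1)^\K,\qquad \DJ(\K)=(\CC P^\infty,\ast)^\K .
\]
The torus $T^m$ acts on $\ZK$. By a \emph{toric space over $\K$} we mean the Borel construction $EH\times_H\ZK$ of a subtorus $H\subset T^m$. Up to homotopy, the extreme cases are $\ZK$ and $\DJ(\K)$, and all compact smooth toric varieties and quasitoric manifolds are of this form.

The homotopy groups of a simply connected space form a \emph{$\Pi$-algebra} under Whitehead products and composition with the homotopy groups of spheres. A finite presentation of this $\Pi$-algebra reduces all homotopy groups of the space, with all their primary operations, to those of spheres. Panov, Theriault and Vylegzhanin~\cite{ptv} studied the $\Pi$-subalgebra of $\pi_*(\DJ(\K))$ generated by the standard basis $t_1,\dots,t_m$ of $\pi_2$. They proved that it is everything precisely when $\K$ is flag. For other complexes more generators are needed, beginning with the higher Whitehead products of the missing faces. It is natural to ask whether the process of adding generators ever stops.

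\begin{prb}\label{prb:1}
For which $\K$ is the $\Pi$-algebra $\pi_*(\DJ(\K))$ finitely generated? For which is it finitely presented?
\end{prb}

Many moment-angle complexes are suspensions, which leads to a second problem that makes no reference to polyhedral products.

\begin{prb}\label{prb:2}
Which finite suspensions have a finitely generated $\Pi$-algebra?
\end{prb}

We solve both problems. Let $r_X(N)$ be the least number of elements of dimension at most $N$ in a generating set of the $\Pi$-algebra $\pi_*(X)$. We say that $r_X$ \emph{grows exponentially} if $r_X(N)\ge c^N$ for some $c>1$ and all large $N$.

\begin{thm}[proved in Section~\ref{sec:dj}]\label{thm:main}
Let $X$ be a toric space over $\K$, for example $\DJ(\K)$ or $\ZK$. Then the following are equivalent:
\begin{itemize}
\item[(a)] the $\Pi$-algebra $\pi_*(X)$ is finitely generated;
\item[(b)] it is finitely presented, with generators of dimension at most $2m-1$;
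\item[(c)] $\Omega\ZK$ is homotopy equivalent to a finite type product of spheres and loops on spheres;
\item[(d)] $\Omega\ZK$ is stably a wedge of spheres.
\end{itemize}
If these conditions fail, then $r_X$ grows exponentially.
\end{thm}

The bound $2m-1$ is attained by the boundary of a simplex. Condition (c) has been studied extensively. It holds for flag complexes and their skeleta \cite{pt,st1,vylegzhanin}, for two-dimensional complexes under a torsion-freeness hypothesis~\cite{st2}, and for triangulations of $S^2$ and $S^3$~\cite{st}. Stanton and Vylegzhanin proved that it holds for every $\K$ after inverting finitely many primes~\cite{sv1}, and gave presentations of the loop homology for several families of complexes~\cite{sv2}. A product decomposition describes the homotopy groups only additively. Theorem~\ref{thm:main} shows that it forces a finite presentation of the whole $\Pi$-algebra. It also shows that, when (c) fails, no finite family of higher Whitehead products or of any other classes can generate.

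\begin{crl}[proved in Section~\ref{sec:dj}]\label{crl:toric}
Every compact smooth toric variety or quasitoric manifold of real dimension at most $8$ has a finitely presented $\Pi$-algebra. There is a toric variety $M$, obtained from $\CC P^5$ by ten blow-ups along smooth centres, for which $r_M$ grows exponentially.
\end{crl}

The answer to Problem~\ref{prb:2} is a converse to Hilton's theorem~\cite{hilton}.

\begin{thm}[proved in Section~\ref{sec:susp}]\label{thm:susp}
Let $Y$ be a connected finite complex. The $\Pi$-algebra $\pi_*(\Sigma Y)$ is finitely generated if and only if $\Sigma Y$ is homotopy equivalent to a wedge of spheres.
\end{thm}

The closest earlier work is stable. Freyd's generating hypothesis~\cite{freyd} implies that a finite spectrum whose homotopy is finitely generated over $\pi_*^s$ is a wedge of spheres, and Hovey~\cite{hovey} confirmed the resulting infinite generation for many finite torsion spectra. Theorem~\ref{thm:susp} concerns unstable groups and allows Whitehead products. We neither use nor prove the stable statement.

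\medskip

The lower bounds come from the Hurewicz image in the tensor algebra $H_*(\Omega\Sigma Y;\FF_p)$. If a cell of $Y$ is stably attached in an essential way, certain words cannot occur in any spherical class. In Section~\ref{sec:spherical} we show that these words do occur as \emph{initial segments} in longer spherical classes, which therefore cannot be built from short ones. The algebraic model for this is the theorem of Dicks--Formanek and Kharchenko \cite{df,kharchenko} that rings of invariants in free algebras are rarely finitely generated. Section~\ref{sec:exp} turns the idea into an exponential bound for fibrewise suspensions, and Section~\ref{sec:pres} lifts presentations from loop homology to homotopy. Both apply to $\ZK$, which is a fibrewise suspension in $m$ different ways. Stably trivial attaching maps need further arguments. These are given in Section~\ref{sec:susp} and, using the image of $J$, in Appendix~\ref{sec:J}.

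\section{Preliminaries}

Spaces are pointed and have the homotopy type of CW-complexes with degreewise finitely generated homology. Homology is integral unless coefficients are specified. Homology classes and linear functionals are taken to be homogeneous. A point counts as a wedge of spheres.

\subsection{Spherical classes}
A reduced homology class is \emph{spherical} if it is in the image of the Hurewicz map, and \emph{stably spherical} if it is in the image of the stable Hurewicz map.

\begin{lmm}\label{lmm:wedge}
A simply connected space is a wedge of spheres if and only if all its reduced mod $p$ homology is spherical for every prime $p$. A connected space is stably a wedge of spheres if and only if all this homology is stably spherical.
\end{lmm}

\begin{proof}
Necessity is clear. Conversely, every mod $p$ class lifts to an integral class, so the homology is free. The cokernel of the integral Hurewicz map vanishes modulo each prime, so it is zero. Realising a basis by spheres gives a homology isomorphism.
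\end{proof}

In particular, both properties pass to retracts.

\subsection{Generators and relations}
Let $X$ be simply connected. A set $\G\subset\pi_*(X)$ of homogeneous elements defines a map $W\to X$ from a wedge of simply connected spheres. By Hilton's theorem, $\G$ generates the $\Pi$-algebra $\pi_*(X)$ if and only if $\pi_*(W)\to\pi_*(X)$ is onto. The $\Pi$-algebra is \emph{finitely presented} if $W$ can be chosen finite, with the kernel obtained from finitely many elements by sums, compositions, and Whitehead products with elements of $\pi_*(W)$.

For $g\in\pi_{n+1}(X)$ let $h(g)\in H_n(\Omega X)$ be the Hurewicz image of its adjoint. The class $h(g)$ is primitive, and $h$ takes Whitehead products to graded commutators up to sign. Since $H_*(\Omega W)$ is the tensor algebra on the classes of the spheres, we have the following.

\begin{lmm}\label{lmm:gen}
If $\G$ generates $\pi_*(X)$, then every spherical class in $H_*(\Omega X;\FF_p)$ lies in the subalgebra generated by $h(\G)$.\qed
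\end{lmm}

\subsection{The loop homology of a suspension}\label{subsec:T}
Let $Y$ be connected, let $p$ be a prime, and put $V=\H_*(Y;\FF_p)$. Then
\[
 H_*(\Omega\Sigma Y;\FF_p)=T(V)=\bigoplus_{k\ge0}V^{\otimes k}.
\]
We call $k$ the \emph{weight}. Given a basis of $V$, we speak of \emph{letters} and \emph{words}. A functional on $V^{\otimes k}$ is extended by zero to the other weights.

Let $A_k\subset V^{\otimes k}=\H_*(Y^{\wedge k};\FF_p)$ be the space of stably spherical classes. It is invariant under the symmetric group $\Sigma_k$, acting with Koszul signs, and $A_k\otimes A_l\subset A_{k+l}$. Put
\[
 D(v_1\otimes\dots\otimes v_k)=[v_1,[v_2,\dots[v_{k-1},v_k]\dots]].
\]

\begin{lmm}\label{lmm:basic}\leavevmode
\begin{enumerate}
\item The weight $k$ component of a spherical class in $T(V)$ lies in $A_k$.
\item If $c$ is spherical in $Y^{\wedge k}$, then $D(c)$ is the weight $k$ component of a spherical class in $T(V)$.
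\item If $e\in\ZZ_{(p)}[\Sigma_k]$ is idempotent, then the elements of least degree in $eV^{\otimes k}$ lie in $A_k$.
\end{enumerate}
\end{lmm}

\begin{proof}
Part (1) follows from the James splitting $\Sigma\Omega\Sigma Y\simeq\bigvee_k\Sigma Y^{\wedge k}$.

For (2), apply the iterated Samelson product $Y^{\wedge k}\to\Omega\Sigma Y$. In positive degrees the commutator map induces $x\otimes y\mapsto\sum\pm[x',y']\chi(x'')\chi(y'')$, where $\Delta x=\sum x'\otimes x''$ and $\chi$ is the antipode. By induction, the iterated product induces $D$ plus terms of weight greater than $k$.

For (3), the telescope of $e$ is a $p$-local stable summand of $Y^{\wedge k}$ with homology $eV^{\otimes k}$. Apply the Hurewicz theorem to it and clear denominators.
\end{proof}

\subsection{Fibrewise suspensions}\label{subsec:fibrewise}
Let a connected topological group $\Gamma$ act on $Y$, fixing the basepoint. The Borel construction $X=(\Sigma Y)_{h\Gamma}$ fibres over $B\Gamma$ with fibre $\Sigma Y$ and has a section. Hence $\Omega X$ is the semidirect product $\Omega\Sigma Y\rtimes\Gamma$, and multiplication gives an isomorphism
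\begin{equation}\label{eq:semi}
 H_*(\Omega X;\FF_p)\cong T(V)\otimes H_*(\Gamma;\FF_p).
\end{equation}
The conjugation action of $H_*(\Gamma;\FF_p)$ on $T(V)$ is the diagonal extension of its action on $V$. In particular, if $y\in H_*(\Gamma;\FF_p)$ is primitive, then $[y,x]=y\cdot x$, where $y$ acts on $T(V)$ by a derivation preserving $V$. The same holds integrally if $Y$ and $\Gamma$ have free homology.

\section{Spherical classes in the loop homology of a suspension}\label{sec:spherical}

We keep the notation of \S\ref{subsec:T}. A functional on $V$ is \emph{cospherical} if it is induced by a stable map from $Y$ to a sphere. The first lemma identifies words that are forbidden in spherical classes.

\begin{lmm}\label{lmm:forbidden}
Let $\lambda\colon V\to\FF_p$ vanish on $A_1$, and let $\tau_2,\dots,\tau_j$ be cospherical, $j\ge1$. Then $\lambda\otimes\tau_2\otimes\dots\otimes\tau_j$ vanishes on every spherical class in $T(V)$.
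\end{lmm}

\begin{proof}
The weight $j$ component lies in $A_j$. The map $1\otimes\tau_2\otimes\dots\otimes\tau_j$ is induced by a stable map, so it takes $A_j$ to $A_1$.
\end{proof}

On the other hand, every letter occurs in some stably spherical tensor. The proof adapts J.~Smith's use of idempotents of symmetric groups; see~\cite{hs}.

\begin{lmm}\label{lmm:smith}
For each nonzero $\lambda\colon V\to\FF_p$ there are $k\ge1$ and $a\in A_k$ with $(\lambda\otimes1^{\otimes(k-1)})(a)\ne0$.
\end{lmm}

\begin{proof}
The statement is stable and $p$-local. Passing to a skeleton in a minimal cell structure, we may assume that $V$ is finite-dimensional. Let $r$ and $s$ be the dimensions of its even and odd parts, and let $V'=\ker\lambda$.

Suppose that $\lambda$ has even degree. Let $\mu$ be the partition with parts
\[
 \mu_i=\max\{0,\ s+1+(r-i)(p-1)\},\qquad i\ge1,
\]
and let $k=|\mu|$. Its first-column hook lengths are $c,c+p,c+2p,\dots$, where $1\le c\le p-1$ is the last nonzero part. The hook lengths in the row with first hook length $\beta$ are the numbers $\beta-j$, where $0\le j<\beta$ and $j$ is not a first-column hook length. None of them is divisible by $p$. By the hook formula, the central idempotent
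\[
 e=\frac{\chi_\mu(1)}{k!}\sum_{\sigma\in\Sigma_k}\chi_\mu(\sigma)\sigma
\]
therefore lies in $\ZZ_{(p)}[\Sigma_k]$.

By the hook theorem of Berele and Regev~\cite{br}, $e$ acts nontrivially on the $k$th tensor power of a rational superspace of dimension $(r'|s')$ if and only if $\mu_{r'+1}\le s'$. The rank of an idempotent on a free $\ZZ_{(p)}$-module is unchanged by reduction, so the same criterion holds over $\FF_p$. As $\mu_{r+1}\le s<\mu_r$, we obtain
\[
 eV^{\otimes k}\ne0,\qquad e(V')^{\otimes k}=0.
\]
If $\lambda$ has odd degree, exchanging $r$ and $s$ and transposing the partition gives the same conclusion.

Let $a$ be a nonzero element of least degree in $eV^{\otimes k}$. It lies in $A_k$ by Lemma~\ref{lmm:basic}(3), and $a=ea\notin(V')^{\otimes k}$. So the contraction of $a$ with $\lambda$ in some position is nonzero. Permute that position to the front.
\end{proof}

Lemma~\ref{lmm:basic}(2) cannot be applied to such a tensor directly, because it is only stably spherical and $D$ may kill it. Both difficulties are removed by appending a suitable tail. Fix a basis of $V$. A \emph{marker} consists of a letter $u$ and an element $z\in A_\ell$ such that
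\begin{itemize}
\item $u\otimes u$ is spherical in $Y\wedge Y$;
\item $D(z)\ne0$, and the word $u^\ell$ does not occur in $D(z)$.
\end{itemize}
Among the words occurring in $D(z)$, let $\omega$ be one with the longest initial run of $u$'s, and let $c\ne0$ be its coefficient. Call an integer $M$ \emph{admissible} if it has the form $p^j$ when $\deg u$ is even, or $2p^j$ when $\deg u$ is odd.

\begin{lmm}\label{lmm:marker}
Let $(u,z)$ be a marker, let $b\in A_k$, and let $M\ge\deg b+\deg z$ be admissible. There is a spherical class $x\in T(V)$ of degree $\deg b+\deg z+(p+1)M\deg u$ with the following property. For each word $w$ of length $k$, the coefficient of
\begin{equation}\label{eq:word}
 w\,u^M\omega\,u^{pM}
\end{equation}
in $x$ is $-c$ times the coefficient of $w$ in $b$.
\end{lmm}

\begin{proof}
Put $M'=pM$. Note that $M\ge k+\ell$ and that $M+M'$ is even. The class $u^{\otimes(M+M')}$ is represented by a map from a sphere $S^N$ with $N\ge M$. By Freudenthal's theorem, $b\otimes z$ is spherical after $N$ suspensions. Therefore $b\otimes u^{\otimes(M+M')}\otimes z$ is spherical. By Lemma~\ref{lmm:basic}(2), it suffices to compute the coefficient of~\eqref{eq:word} in its image under $D$.

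Put $y=D(z)$. Since $M$ and $M'$ are admissible, $(\ad u)^M=\ad(u^M)$ and $(\ad u)^{M'}=\ad(u^{M'})$. Hence
\[
 y':=(\ad u)^{M+M'}y=u^{M+M'}y-u^{M'}yu^M-u^Myu^{M'}+yu^{M+M'}.
\]
Bracketing with the letters of $b$ gives $by'$ plus terms $b'y'b''$, where $b'$ and $b''$ are words of lengths $k-i$ and $i$, with $1\le i\le k$. We treat $by'$ as the case $i=0$.

Let $r<\ell$ be the length of the initial run of $u$'s in $\omega$. In~\eqref{eq:word}, the first letter after position $k$ that differs from $u$ is in position $P=k+M+r+1$.

In the terms coming from $u^{M+M'}y$ and $u^{M'}yu^M$, the positions from $k-i+1$ to $k-i+M'$ contain $u$. In the terms coming from $yu^{M+M'}$, so do the positions from $k-i+\ell+1$ to $k-i+\ell+M+M'$. Both ranges include $P$, because $M\ge k+\ell$ and $M'\ge2M$. So these terms do not contribute.

In a word of $b'u^Myu^{M'}b''$, the first letter of the $y$-part that differs from $u$ lies after position $k$. By the choice of $\omega$, its position is at most $P-i$. This forces $i=0$. The only contribution thus comes from $-bu^Myu^{M'}$, as claimed.
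\end{proof}

\begin{lmm}\label{lmm:exists}
If $\dim V\ge2$, then a marker exists. In particular, $T(V)$ has nonzero spherical classes of arbitrarily large degree.
\end{lmm}

\begin{proof}
Let $u$ be a letter of least degree. Then $u\otimes u$ is spherical by the Hurewicz theorem for the simply connected space $Y\wedge Y$. Choose $\ell\ge3$ prime to $p$. By the Dynkin--Specht--Wever identity, $D/\ell$ is an idempotent of $\ZZ_{(p)}[\Sigma_\ell]$. Its image is nonzero, since $u^{\ell-1}v$ occurs in $D(u^{\ell-1}v)$ for any letter $v\ne u$. A nonzero element $z$ of least degree in the image lies in $A_\ell$ and satisfies $D(z)=\ell z$. Finally, $D$ only permutes letters and $D(u^\ell)=0$, so $u^\ell$ does not occur in $D(z)$. The last assertion follows from Lemma~\ref{lmm:marker} with $b=u$.
\end{proof}

\section{An exponential lower bound for the number of generators}\label{sec:exp}

In a fibrewise suspension, Whitehead products with classes from the base produce many new classes in the fibre. We control them by testing against functionals that are invariant in all but a bounded number of positions.

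\begin{thm}\label{thm:exp}
Let $X=(\Sigma Y)_{h\Gamma}$ be as in \S\ref{subsec:fibrewise}. Suppose that there are maps
\[
 S^{d_i}\xrightarrow{s_i}Y\xrightarrow{q_i}S^{d_i},\qquad i=1,2,
\]
with $d_i>0$ even, such that $q_i$ is $\Gamma$-invariant, $q_is_i$ has degree one, and $q_is_j$ is null homotopic for $i\ne j$. If $Y$ is not stably a wedge of spheres, then $r_X$ grows exponentially.
\end{thm}

\begin{proof}
By Lemma~\ref{lmm:wedge}, there is a prime $p$ with $A_1\ne V$. Choose a nonzero functional $\lambda$ of least degree that vanishes on $A_1$. Let $u_i\in V$ and $\tau_i\colon V\to\FF_p$ be given by $s_i$ and $q_i$. We use a basis of $V$ consisting of $u_1$, $u_2$ and a basis of $\ker\tau_1\cap\ker\tau_2$.

For every spherical $y\in\H_*(\Gamma;\FF_p)$ we have
\begin{equation}\label{eq:inv}
 \tau_1(y\cdot V)=\tau_2(y\cdot V)=\lambda(y\cdot V)=0.
\end{equation}
For $\tau_i$ this is the invariance of $q_i$. For $\lambda$, every $v\in V$ of degree less than that of $\lambda$ lies in $A_1$. The action map $\Gamma_+\wedge Y\to Y$ then shows that $y\cdot v\in A_1$.

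\smallskip
\emph{Step 1: many spherical classes.}
Choose $a\in A_k$ as in Lemma~\ref{lmm:smith}, and a tensor product $\mu$ of $k-1$ coordinate functionals with $(\lambda\otimes\mu)(a)\ne0$. These remain fixed while $n$ tends to infinity.

For $w\in\{1,2\}^n$, let $b_w\in A_{k+n}$ be obtained by inserting $u_{w_1}\cdots u_{w_n}$ after the first tensor factor of $a$. Put $\tau_w=\tau_{w_1}\otimes\dots\otimes\tau_{w_n}$. Apply Lemma~\ref{lmm:marker} to each $b_w$, with the marker $(u_1,u_2)$ and one admissible $M=O(n)$. This gives spherical classes $x_w\in T(V)$, all of degree less than some $N=O(n)$. Define
\[
 \psi=\mu\otimes\tau_1^{\otimes M}\otimes\tau_2\otimes\tau_1^{\otimes pM},
 \qquad \varphi_w=\lambda\otimes\tau_w\otimes\psi .
\]
Then $\varphi_{w'}(x_w)\ne0$ if and only if $w'=w$. So the map $\varphi=(\varphi_w)_w\colon T(V)\to\FF_p^{2^n}$ takes the classes $x_w$ to a basis.

\smallskip
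\emph{Step 2: expressing them through generators.}
Let $\G$ generate $\pi_*(X)$. The section splits each $g\in\G$ into a class from the fibre and a class from the base. Thus $h(g)=\xi_g+y_g$, with $\xi_g\in T(V)$ and $y_g\in H_*(\Gamma;\FF_p)$ spherical.

By Lemma~\ref{lmm:gen}, $x_w$ is a polynomial in the $\xi_g$ and $y_g$ with $g$ of dimension at most $N$. Move all the $y_g$ to the right, using $[y,x]=y\cdot x$. By~\eqref{eq:semi}, the terms that end in some $y_g$ sum to zero. Hence $x_w$ is a linear combination of elements
\[
 (\delta\xi_g)\,t,
\]
where $g$ has dimension at most $N$, $t$ is a word, and $\delta$ is a possibly empty composite of derivations by spherical classes of $\Gamma$. Each $\delta\xi_g$ is spherical in $T(V)$. Indeed, up to sign it is the Hurewicz image of an iterated Whitehead product that projects to zero in the base.

\smallskip
\emph{Step 3: counting.}
Let $\Psi$ be the span of all functionals $\psi'\circ\delta$, where $\psi'$ is an initial segment of the tensor product $\psi$ and $\delta$ is as above. By~\eqref{eq:inv}, $\delta$ can act nontrivially only on the factors of $\mu$, and it does not raise their degrees. Since $\mu$ is fixed and $\psi$ has length $O(n)$, we have $\dim\Psi=O(n)$.

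Now evaluate $\varphi_w$ on $(\delta\xi_g)t$. Some number $j$ of initial factors of $\varphi_w$, determined by the length of $t$, are evaluated on $\delta\xi_g$. If $j\le n+1$, the value is zero for all $w$ by Lemma~\ref{lmm:forbidden}. Otherwise, \eqref{eq:inv} shows that it equals
\[
 (\lambda\otimes\tau_w\otimes\rho)(\xi_g)
\]
for some $\rho\in\Psi$ independent of $w$. The signs do not depend on $w$ because the $d_i$ are even. So, for fixed $g$, the vectors $\varphi((\delta\xi_g)t)$ span a space of dimension at most $\dim\Psi$. Step~1 now gives
\[
 2^n\le r_X(N)\dim\Psi .
\]
Since $N$ and $\dim\Psi$ are $O(n)$ and $r_X$ is nondecreasing, the theorem follows.
\end{proof}

\begin{crl}
If $X$ is simply connected and $\Omega X$ is not stably a wedge of spheres, then $r_{X\vee S^3\vee S^3}$ grows exponentially.
\end{crl}

\begin{proof}
Choose $\Gamma$ with $B\Gamma\simeq X$ and take $Y=\Gamma_+\wedge(S^2\vee S^2)$.
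\end{proof}

\section{Lifting presentations from loop homology}\label{sec:pres}

The first part of the next proposition is a form of the Hilton--Serre--Baues theorem, and its proof follows the argument of Anick as given in~\cite[\S2.3]{sv1}. The second part deals with relations.

\begin{prp}\label{prp:pres}
Let $X$ be simply connected, with $U=H_*(\Omega X)$ torsion-free. Let $g\colon W\to X$ be a map from a finite wedge of simply connected spheres such that $(\Omega g)_*$ is onto. Then:
\begin{enumerate}
\item $\Omega g$ has a right homotopy inverse, so the spheres of $W$ generate $\pi_*(X)$;
\item if the ring $U$ is finitely presented, then so is the $\Pi$-algebra $\pi_*(X)$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) The space $\Sigma\Omega W$ is a wedge of spheres. Lift a basis of $\H_*(\Sigma\Omega X)$ to it and realise the lifts by spheres. This shows that $\Sigma\Omega X$ is a wedge of spheres and that $\Sigma\Omega g$ has a right homotopy inverse. Hence the evaluation $\ev\colon\Sigma\Omega X\to X$ factors through $g$. Since $\Omega\ev$ has a right homotopy inverse, so does $\Omega g$.

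(2) Let $F$ be the homotopy fibre of $g$. By (1), $F$ is simply connected, $\pi_*(F)=\ker g_*$, and $\Omega X\to F$ is null homotopic. The cofibre of the latter map is $W\wedge(\Omega X)_+$, because $F\to W$ is a fibration over a wedge of spheres with fibre $\Omega X$. So $F$ is a retract of a wedge of spheres, and is one itself.

Write $H_*(\Omega F)=T(R)$, where $R$ is spanned by the classes of these spheres. Put $T=H_*(\Omega W)$, with augmentation ideal $\bar T$ and spherical generators $e_i$, and let $I=\ker(\Omega g)_*$. The equivalence $\Omega F\times\Omega X\simeq\Omega W$ gives $T\cong T(R)\otimes U$ and $I\cong R\otimes T$. Therefore
\[
 I/I\bar T\cong R\cong\H_{*+1}(F),
\]
and for $\rho\in\pi_*(F)$ the class of $h(\rho)$ corresponds to the Hurewicz image of $\rho$.

The two-sided ideal $I$ is finitely generated, and $I=RT$. So it is generated by finitely many spherical classes $h(\rho_j)\in R$. Then $I/I\bar T$ is spanned by the elements
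\[
 e_{i_1}\cdots e_{i_k}h(\rho_j)\equiv[e_{i_1},[\dots[e_{i_k},h(\rho_j)]\dots]]\pmod{I\bar T}.
\]
Thus the iterated Whitehead products of the $\rho_j$ with the spheres of $W$ span $\H_*(F)$. Suitable linear combinations of them define a homotopy equivalence from a wedge of spheres to $F$. By Hilton's theorem they generate $\pi_*(F)$, so the $\rho_j$ are a complete set of relations.
\end{proof}

\section{A criterion for when $\pi_*(\DJ(\K))$ is finitely generated}\label{sec:dj}

We first show that the choice of toric space hardly affects the number of generators.

\begin{lmm}\label{lmm:compare}
If $X$ is a toric space over $\K$, then
\[
 r_X\le r_{\ZK}+m,\qquad r_{\DJ(\K)}\le r_X+m,\qquad r_{\ZK}\le2^m r_{\DJ(\K)}+c_m,
\]
where $c_m$ depends only on $m$.
\end{lmm}

\begin{proof}
The space $\ZK$ is $2$-connected, and the maps $\ZK\to X\to\DJ(\K)$ induce isomorphisms on $\pi_n$ for $n\ge3$. Adding a basis of $\pi_2$ proves the first two inequalities.

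A generating set for $\DJ(\K)$ gives a map $(\CC P^\infty)^{\vee m}\vee W\to\DJ(\K)$ that is onto on homotopy groups, where $W$ is the wedge of the generators of dimension at least $3$. Taking homotopy fibres over $(\CC P^\infty)^m$ amounts to taking $2$-connected covers. It gives a map
\[
 \Z_\L\cup_{T^m}(T^m\times W)\longrightarrow\ZK
\]
that is onto on homotopy groups, where $\L$ consists of $m$ points. The inclusion $T^m\to\Z_\L$ is null homotopic and $\Z_\L$ is a finite wedge of spheres~\cite{gt}. So the source is $\Z_\L\vee(T^m_+\wedge W)$. Each sphere of $W$ contributes $2^m$ spheres of at least the same dimension.
\end{proof}

For $J\subset[m]$, let $\K_J$ be the full subcomplex on $J$. Coordinate projection retracts $\ZK$ onto $\Z_{\K_J}$. For a vertex $v$, let $\psi_v$ and $\varepsilon_v$ be the self-maps of $\ZK$ that replace the coordinate $z_v\in D^2$ by $z_v^2$ and by $1$, respectively. A \emph{missing face} is a minimal non-face.

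Decomposing a polyhedral product along the star of a vertex is a standard device; see \cite{gt,pt}. We need to keep track of the holonomy.

\begin{prp}\label{prp:vertex}
Let $v\in[m]$ and $\K'=\K_{[m]\setminus v}$, and choose $\Gamma$ with $B\Gamma\simeq\Z_{\K'}$. There is a connected pointed $\Gamma$-space $Y$ with the following properties.
\begin{enumerate}
\item $\ZK\simeq(\Sigma Y)_{h\Gamma}$, with projection and section given by the coordinate projection and inclusion.
\item The map $\psi_v$ covers the identity and fixes the section. On the fibre it is homotopic to the suspension of a map that induces multiplication by $2$ on $\H_*(Y)$.
\item If $v$ lies in two different missing faces, then $Y$ has maps $s_i$ and $q_i$ as in Theorem~\ref{thm:exp}.
\end{enumerate}
\end{prp}

\begin{proof}
Let $L$ be the link of $v$, regarded as a complex on $[m]\setminus v$, possibly with ghost vertices. Then $\ZK$ is the homotopy pushout of
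\[
 \Z_{\K'}\times S^1\longleftarrow\Z_L\times S^1\longrightarrow\Z_L\times D^2 .
\]
Let $G\to\Z_L$ be the principal $\Gamma$-bundle classified by $\Z_L\to\Z_{\K'}$. Its total space is connected. Pulling the pushout back to $E\Gamma$ gives the join $S^1*G$, with trivial action on $S^1$. Since $S^1=S^0*S^0$, this is $\Sigma Y$ for $Y=S^0*G$, based at a pole. This proves (1). On the fibre $S^1*G\simeq S^2\wedge G$, the map $\psi_v$ has degree $2$ on $S^2$, which proves (2).

Let $N$ be a missing face containing $v$. The restriction of $L$ to $N\setminus v$ is the boundary of a simplex, so $\Z_L$ retracts onto the sphere $S_N=\partial(D^2)^{N\setminus v}$ of dimension $2|N|-3$. This sphere bounds a disc in $\Z_{\K'}$, so its inclusion lifts to $G$. The composite $G\to\Z_L\to S_N$ is $\Gamma$-invariant. If $N'$ is another missing face containing $v$, the projection of $S_{N'}$ to $S_N$ lands in the disc $(D^2)^{(N\cap N')\setminus v}\subset S_N$. Suspending these maps proves (3).
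\end{proof}

The next proposition provides the finiteness. For each $v$, the fibration above confines generators and relations to degree at most one in the variable $v$. Using all vertices at once confines them to squarefree multidegrees. This parallels Backelin's theorem~\cite{backelin} on the denominator of the Poincar\'e series of a monomial ring.

\begin{prp}\label{prp:finite}
Suppose that $\Omega\ZK$ is stably a wedge of spheres. Then the ring $U=H_*(\Omega\ZK)$ is finitely presented, and it is generated by spherical classes of degree at most $2m-2$.
\end{prp}

\begin{proof}
\emph{Step 1: a multigrading.}
Fix $v$ and use Proposition~\ref{prp:vertex}. The spaces $Y$ and $\Gamma$ are stable retracts of $\Omega\ZK$, so $V=\H_*(Y)$ and $U'=H_*(\Gamma)$ are free, and $U=T(V)\otimes U'$. The ring map induced by $\psi_v$ is multiplication by $2^k$ on $V^{\otimes k}\otimes U'$. The map induced by $\varepsilon_v$ is the projection onto the summand with $k=0$.

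The maps $\psi_v$ commute and $U$ is torsion-free. So their joint eigenspaces give a ring grading $U=\bigoplus_{\alpha\in\ZZ_{\ge0}^m}U_\alpha$, where $\psi_v$ acts on $U_\alpha$ by $2^{\alpha_v}$. We write $|\alpha|=\sum\alpha_v$ and identify subsets of $[m]$ with squarefree multidegrees.

By Hochster's formula~\cite{bp}, $\H_n(\ZK)=\bigoplus_{J\ne\varnothing}\H_{n-|J|-1}(\K_J)$. The summand indexed by $J$ lies in degrees from $|J|+1$ to $2|J|-1$. On it, $\psi_v$ acts by $2$ if $v\in J$ and by $1$ otherwise. The natural Eilenberg--Moore spectral sequence starts from the tensor algebra on the desuspension of $\H_*(\ZK;\QQ)$ and converges to $U\otimes\QQ$. Hence $U_0=\ZZ$, and
\begin{equation}\label{eq:range}
 U_\alpha\text{ lies in degrees from }|\alpha|\text{ to }2|\alpha|-2\quad\text{for }\alpha\ne0 .
\end{equation}
In particular, each $U_\alpha$ has finite rank.

\smallskip
\emph{Step 2: finite presentation.}
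The ring $U$ is free as a right $U'$-module. The exact sequence $0\to T(V)\otimes V\to T(V)\to\ZZ\to0$ can be written as an exact sequence of left $U$-modules
\[
 0\to U\otimes_{U'}V\to U\otimes_{U'}\ZZ\to\ZZ\to0 .
\]
It gives exact sequences
\[
 \Tor_i^{U'}(\ZZ,\ZZ)\to\Tor_i^U(\ZZ,\ZZ)\to\Tor_{i-1}^{U'}(\ZZ,V).
\]
The outer terms have $\alpha_v=0$ and $\alpha_v=1$, respectively. As $v$ was arbitrary, $\Tor_i^U(\ZZ,\ZZ)$ lies in squarefree multidegrees. The bar construction then shows that it is a finitely generated abelian group.

The case $i=1$ says that $U$ is generated by the groups $U_J$, $J\subset[m]$. Write $U=T/I$ with $T$ a finitely generated tensor ring. Hopf's formula identifies $\Tor_2^U(\ZZ,\ZZ)$ with the kernel of $I/(\bar TI+I\bar T)\to\bar T/\bar T^2$. So $I/(\bar TI+I\bar T)$ is a finitely generated group, and $I$ is a finitely generated ideal.

\smallskip
\emph{Step 3: spherical generators.}
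Use the suspension coordinate to form the self-maps
\[
 \prod_{v\in J}(1-\Sigma\Omega\varepsilon_v)\prod_{v\notin J}\Sigma\Omega\varepsilon_v
\]
of $\Sigma\Omega\ZK$. In homology they induce orthogonal idempotents with sum one. Their telescopes give a splitting $\Sigma\Omega\ZK\simeq\bigvee_{J\ne\varnothing}P_J$, where $\H_*(P_J)$ is the suspension of the sum of the $U_\alpha$ with support exactly $J$.

By~\eqref{eq:range}, $P_J$ is $|J|$-connected, and the suspension of $U_J$ lies in degrees at most $2|J|-1$. All classes in $P_J$ are stably spherical. By Freudenthal's theorem, the suspension of each $x\in U_J$ is therefore represented by a map $g\colon S^{n+1}\to\Sigma\Omega\ZK$.

The class $h(g)\in H_*(\Omega\Sigma\Omega\ZK)=T(\bar U)$ has weight one component $x$, and $\Omega\ev$ induces the multiplication $T(\bar U)\to U$. Hence $h(\ev\circ g)$ equals $x$ modulo decomposables. These spherical classes generate $U$, and \eqref{eq:range} bounds their degrees.
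\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (b)$\Rightarrow$(a) is trivial, and (c)$\Rightarrow$(d) follows from the James splitting.

Assume (d). By Propositions~\ref{prp:finite} and~\ref{prp:pres}(1), $\Omega\ZK$ is a retract of the loops on a finite wedge of spheres. Among H-spaces, finite type products of spheres and loops on spheres are closed under retracts~\cite[Theorem~3.10]{st1}. Together with Hilton's theorem this gives (c).

To obtain (b), let $X=EH\times_H\ZK$. Multiplying the adjoints of a basis of $\pi_2(X)$ gives an equivalence $\Omega\ZK\times H\simeq\Omega X$. So $H_*(\Omega X)$ is a free left $U$-module with a finite basis of products of spherical classes of degree one. It is thus torsion-free and generated by finitely many spherical classes of degree at most $2m-2$. It is also finitely presented. Indeed, add the basis elements to a finite presentation of $U$, together with relations that express each product of a basis element and a generator in terms of the basis. Proposition~\ref{prp:pres} gives (b).

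It remains to show that $r_X$ grows exponentially if (d) fails; this includes (a)$\Rightarrow$(d). By Lemma~\ref{lmm:compare} we may take $X=\ZK$. Retractions take generating sets to generating sets. So we may pass to a full subcomplex and assume that (d) holds for every proper full subcomplex of $\K$.

If the missing faces of $\K$ were pairwise disjoint, $\ZK$ would be a product of simply connected spheres and discs, and (d) would hold. So some vertex $v$ lies in two missing faces. Apply Proposition~\ref{prp:vertex} at $v$. We have $\Omega\ZK\simeq\Omega\Sigma Y\times\Gamma$, and $\Gamma$ is stably a wedge of spheres. By the James splitting, $Y$ cannot be stably a wedge of spheres. Theorem~\ref{thm:exp} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:toric}]
A manifold of either type, of real dimension $2n$, is the quotient of $\ZK$ by a freely acting subtorus, where $\K$ triangulates $S^{n-1}$~\cite{bp}. Condition (c) holds by~\cite{st1} if $n\le2$, and by~\cite[Theorems~1.1 and~1.2]{st} if $n=3,4$.

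The six-vertex triangulation $\mathcal R$ of $\mathbb RP^2$ is a subcomplex of $\partial\Delta^5$ whose missing faces are ten triangles. Perform stellar subdivisions of $\partial\Delta^5$ at these triangles in turn, and call the result $\K$. It is the complex of a toric variety $M$ obtained from $\CC P^5$ by ten blow-ups along smooth invariant centres. The full subcomplex of $\K$ on the original vertices is $\mathcal R$. The space $\Z_{\mathcal R}$ is a wedge of spheres and $\Sigma^7\mathbb RP^2$ \cite[Example~3.3]{gptw}. So $H_*(\Omega\ZK)$ has $2$-torsion, and (d) fails.
\end{proof}

\section{Finite suspensions and Problem~\ref{prb:2}}\label{sec:susp}

Hilton's theorem gives one direction of Theorem~\ref{thm:susp}. Throughout this section we assume that $X=\Sigma Y$, with $Y$ finite and connected, and that $\pi_*(X)$ has a finite generating set $\G$. Let $C$ be an upper bound for the dimensions of its elements.

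\begin{prp}\label{prp:stable}
The space $X$ is stably a wedge of spheres.
\end{prp}

\begin{proof}
Otherwise $A_1\ne V$ for some prime $p$. Classes of least degree lie in $A_1$, so $\dim V\ge2$. Choose $\lambda\ne0$ vanishing on $A_1$, and a nonzero functional $\tau$ on the top degree of $V$. By the Hurewicz theorem for the Spanier--Whitehead dual of $Y$, the functional $\tau$ is cospherical.

Let $\partial\colon T(V)\to T(V)$ contract the first $C$ letters of a word with $\lambda\otimes\tau^{\otimes(C-1)}$, and let it be zero on shorter words. For $g\in\G$, the components of $h(g)$ have weights between $1$ and $C$. So $\partial(h(g)t)=0$ for all $t$, by Lemma~\ref{lmm:forbidden}. By Lemma~\ref{lmm:gen}, $\partial$ vanishes on all spherical classes.

Let $a$ and $a'$ be given by Lemma~\ref{lmm:smith} for $\lambda$ and $\tau$. In $a\otimes(a')^{\otimes(C-1)}$, move the first tensor factors of the $C$ blocks to the front. The result is a stably spherical tensor $b$ with $\partial b\ne0$. Lemmas~\ref{lmm:marker} and~\ref{lmm:exists} give a spherical class $x$ with $\partial x\ne0$, a contradiction.
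\end{proof}

Thus $H_*(X)$ is free. Suppose, for a contradiction, that $X$ is not a wedge of spheres. Let $n+1$ be the least degree in which its Hurewicz map is not onto. The cokernel is finite, since $X$ is rationally a wedge of spheres. Choose a prime $p$ dividing its order, a homomorphism $\lambda\colon H_{n+1}(X)\to\ZZ$, and a class $v\in H_{n+1}(X)$ such that
\begin{itemize}
\item $\lambda$ takes values in $p\ZZ$ on spherical classes;
\item $\lambda(v)$ is prime to $p$, and the image of $v$ in the cokernel has $p$-power order.
\end{itemize}
Let $X_0\to X$ be a wedge of spheres realising a basis of $\H_{\le n}(X)$. The boundary of $v\in H_{n+1}(X)\cong\pi_{n+1}(X,X_0)$ is a nonzero element
\[
 f\in\pi_n(X_0)
\]
of $p$-power order. As $\pi_i(X_0)$ is torsion-free for $i\le3$, we have $n\ge4$. By Proposition~\ref{prp:stable}, $\lambda$ is induced by a stable map $\Lambda\colon X\to S^{n+1}$ that is trivial on $X_0$.

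\begin{lmm}\label{lmm:character}
Suppose that $p=2$ and $n\ne7$. Then there is a graded algebra map $H_*(\Omega X;\FF_2)\to\FF_2[s]$, $\deg s=n$, that has infinite-dimensional image and vanishes on all spherical classes.
\end{lmm}

\begin{proof}
Choose $g_i\in\pi_*(X)$ whose Hurewicz images form a basis of the group of spherical classes in $\H_*(X)$. Then $H_*(\Omega X;\QQ)$ is the tensor algebra on the primitive elements $h(g_i)$. Define a map of Hopf algebras
\[
 \phi\colon H_*(\Omega X;\QQ)\to H_*(\Omega S^{n+1};\QQ)=\QQ[t]
\]
by $\phi(h(g_i))=\lambda(g_i)t$ if $g_i$ has dimension $n+1$, and by zero otherwise. It vanishes in positive degrees less than $n$. So on $H_n(Y)\cong H_{n+1}(X)$ it is given by $y\mapsto\lambda(y)t$.

We claim that
\begin{equation}\label{eq:even}
 \phi(h(g))\in2\ZZ t+2\ZZ t^2\qquad\text{for all }g\in\pi_*(X).
\end{equation}
Primitives in $\QQ[t]$ occur only in degrees $n$ and $2n$. In degree $n$ the claim holds by the choice of $\lambda$. In degree $2n$, subtract a combination of the $g_i$ to arrange that $g$ is zero in homology. Then $h(g)$ is decomposable, and $\phi(h(g))=(\lambda\otimes\lambda)(h(g))\,t^2$. Up to sign, this coefficient is the value of the cup square of $\lambda$ on the new cell in the mapping cone of $g$; see~\cite{bs}. If it were odd, $Sq^{n+1}$ would detect the stable class $\Lambda\circ g$. By Adams' theorem~\cite{adams60} this requires $n\in\{1,3,7\}$. This proves~\eqref{eq:even}.

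The map $\phi$ need not be integral, so we rescale it. For $y$ in a basis of $\H_*(Y)$ with $\phi(y)\ne0$, write $\phi(y)=c_yt^{k_y}$. Let $c$ be the maximum of the finitely many numbers $-\nu_2(c_y)/k_y$, where $\nu_2$ is the $2$-adic valuation. Since $\lambda$ takes an odd value, $c\ge0$.

Choose $N$ with $Nc\in\ZZ$, and let $\mathcal O=\ZZ_{(2)}[2^{1/N}]$, a discrete valuation ring with residue field $\FF_2$. After the substitution $t=2^cs$, the map $\phi$ takes $H_*(\Omega X)=T(\H_*(Y))$ into $\mathcal O[s]$. At least one generator goes to a unit multiple of a positive power of $s$. Reduce modulo the maximal ideal. By~\eqref{eq:even}, the resulting map kills all spherical classes.
\end{proof}

The next argument is an instance of the Schreier technique for free algebras~\cite{lewin}.

\begin{lmm}\label{lmm:two}
If $p=2$, then $n=7$.
\end{lmm}

\begin{proof}
Suppose not. Put $T=T(V)=H_*(\Omega X;\FF_2)$, and let $I$ be the right ideal generated by the spherical classes. By Lemma~\ref{lmm:character}, $T/I$ is infinite-dimensional. By Lemma~\ref{lmm:gen}, $I$ is generated in degrees at most $C$.

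Let $E$ be the span of the words of degree at least $C$ whose proper initial segments all have degree less than $C$. Then $T_{\ge C}=E\otimes T$. Also $I_{\ge C}=(I\cap E)\otimes T$. To see this, take a generator of $I$ times a word, and cut the word at the first point where the total degree reaches $C$. So $(T/I)_{\ge C}$ is a nonzero free right $T$-module. In particular, no nonzero element of $T$ annihilates $T/I$.

Since $f\ne0$, we have $\dim V\ge2$. By Lemma~\ref{lmm:exists} and Proposition~\ref{prp:stable}, there is a nonzero spherical class $z\in T$ whose degree $N$ is so large that $\Sigma^NY$ is a wedge of spheres. Write $\Ad(b)z=\sum b'z\chi(b'')$ for the conjugation action. The Samelson product $Y\wedge S^N\to\Omega X$ takes $y\otimes[S^N]$ to $\Ad(y)z$. So $\Ad(y)z$ is spherical for all $y\in V$. Iterating, $\Ad(b)z$ is spherical for all $b\in T$. Therefore
\[
 bz=\sum\bigl(\Ad(b')z\bigr)b''\in I\qquad\text{for all }b\in T .
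\]
So $z$ annihilates $T/I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:susp}]
By Lemma~\ref{lmm:two}, either $p$ is odd, or $p=2$ and $n=7$.

The map $H_*(\Omega X_0)\to H_*(\Omega X)$ takes free generators to part of a free generating set, so it is split injective. Both loop spaces are stably wedges of spheres. Hence $\Omega X_0\to\Omega X$ has a stable left inverse. This map kills the adjoint of $f$, so that adjoint is stably trivial.

Theorem~\ref{thm:J} now gives elements $\gamma\in\pi_N(S^n)$, with $N$ arbitrarily large, such that $f\circ\gamma=0$ and the stable class of $\gamma$ is not in the ideal
\[
 \mathfrak d=p\,\pi_*^s+\pi_{>0}^s\cdot\pi_{>0}^s .
\]
A null homotopy of $f\circ\gamma$ gives a coextension $\widetilde\gamma\colon S^{N+1}\to X_0\cup_fe^{n+1}\to X$. Since $\Lambda$ is trivial on $X_0$, we have $\Lambda\circ\widetilde\gamma=\pm\lambda(v)\gamma$ stably.

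But $\widetilde\gamma$ factors through the wedge of spheres indexed by $\G$. So
\[
 \pm\lambda(v)\gamma=\sum_{g\in\G}(\Lambda\circ g)\,\beta_g
\]
for some $\beta_g\in\pi_*^s$, all of positive degree when $N$ is large. Each $\Lambda\circ g$ is zero, or has positive degree, or is an integer divisible by $p$. Hence $\lambda(v)\gamma\in\mathfrak d$. As $\lambda(v)$ is prime to $p$, we get $\gamma\in\mathfrak d$, a contradiction.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:susp} suggest a common generalisation, which our methods do not reach.

\begin{question}
Let $X$ be a simply connected finite complex with finitely generated $\Pi$-algebra. Is $\Omega X$ a product of spheres and loops on spheres?
\end{question}

\appendix

\section{Compositions with the image of $J$}\label{sec:J}

Here we prove the result on spheres that was used in Section~\ref{sec:susp}. The use of the image of $J$ to detect homotopy classes of suspensions is in the spirit of Selick~\cite{selick}.

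\begin{thm}\label{thm:J}
Let $X_0$ be a finite wedge of simply connected spheres. Let $f\in\pi_n(X_0)$, $n\ge4$, have $p$-power order and stably trivial adjoint $S^{n-1}\to\Omega X_0$. Suppose that $p$ is odd, or that $p=2$ and $n=7$. Then there are $\gamma\in\pi_N(S^n)$, with $N$ arbitrarily large, such that $f\circ\gamma=0$ and the stable class of $\gamma$ is not in $\mathfrak d=p\,\pi_*^s+\pi_{>0}^s\cdot\pi_{>0}^s$.
\end{thm}

Write $P^n(d)=S^{n-1}\cup_de^n$, with bottom cell inclusion $i$ and pinch map $\pi$. We use the following properties of the complex $e$-invariant~\cite{adams66}.
\begin{itemize}
\item It vanishes on products of elements of positive degree.
\item For $p$ odd and $p\nmid k$, the $p$-part of its image in stem $2(p-1)k-1$ has order $p$. The $2$-part of its image in stem $8k+3$ has order $4$.
\item If an element of odd stem extends over $P^n(d)$, its $e$-invariant is given by the map that the extension induces in $K$-theory.
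\end{itemize}
By the first property, an element whose $e$-invariant generates a nonzero $p$-part of the image is not in $\mathfrak d$.

Let $p$ be odd. Work $p$-locally, and put $q=2p-2$ and $P^n=P^n(p)$. For $n\ge3$ there are Adams maps $A\colon P^{n+q}\to P^n$, compatible with suspension, that induce isomorphisms in $K$-theory \cite{adams66,cn}. The elements
\[
 \alpha_k=\pi\circ A^k\circ i\in\pi_{n+qk-1}(S^n)
\]
have $e$-invariant of order $p$. So $\alpha_k\notin\mathfrak d$ when $p\nmid k$.

Let $L$ be $K(1)$-localisation and $\Phi$ the Bousfield--Kuhn functor. We recall the facts that we need.
\begin{itemize}
\item The functor $\Phi$ commutes with $\Omega$, and $\Phi\Omega^\infty\simeq L$. For a Moore space $P$ with a $v_1$-self map $\Sigma^dP\to P$, there is a natural isomorphism $[\Sigma^\infty P,\Phi Z]\cong\operatorname{colim}_t[\Sigma^{dt}P,Z]$ \cite[Theorem~1.1]{kuhn}. We write $[x]$ for the class of $x\colon P\to Z$.
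\item Thompson's theorem~\cite{thompson}, in the form given in~\cite{bousfield}, states that $\Phi S^{2a+1}\simeq L(S^{2a}\cup_{p^a}e^{2a+1})$. In particular, $p^a$ annihilates its homotopy groups.
\item We have $\pi_0LS^0\cong\pi_{-1}LS^0\cong\ZZ_p$, the $p$-adic integers. In positive degrees the only nonzero groups are $\pi_{qj-1}LS^0\cong\ZZ/p^{\nu_p(j)+1}$.
\end{itemize}

\begin{lmm}\label{lmm:alpha}
Let $p$ be odd, and let $\theta\in\pi_n(S^{2a+1})_{(p)}$ be stably trivial, where $n>2a+1\ge3$. Then $\theta\circ\alpha_k=0$ for all sufficiently large $k$.
\end{lmm}

\begin{proof}
Stabilisation gives a map $\Phi S^{2a+1}\to LS^{2a+1}$. The group of such maps is cyclic of order $p^a$, generated by the pinch map of the Moore spectrum. Stabilisation is a generator, because it takes the class of $\pi\colon P^{2a+1}\to S^{2a+1}$, which is killed by $p$, to a nonzero class. So its fibre is $LS^{2a}$. Since $\theta$ is stably trivial, $\Phi\theta$ lifts to a map $g\colon\Phi S^n\to LS^{2a}$.

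Consider $[\pi]\colon\Sigma^\infty P^n\to\Phi S^n$. We claim that
\begin{equation}\label{eq:periodic}
 g\circ[\pi]\circ A^k\circ i=0\qquad\text{for }k\ge1 .
\end{equation}
This element lies in $\pi_{n-2a+qk-1}LS^0$, which is zero unless $n=2a+qj$ with $j\ge1$. In that case $n-1=2b+1$, where $b=a-1+(p-1)j\ge2j$. Since $\pi$ is a suspension, $[\pi]$ factors through $\Sigma\Phi S^{n-1}$, and $\pi_{n-1}(\Sigma\Phi S^{n-1})\cong\ZZ/p^b$. The bottom cell of $P^n$ gives an element of this group that is killed by $p$, and so is divisible by $p^{b-1}$. On the other hand, $\pi_{n-1}LS^{2a}$ has order $p^{\nu_p(j)+1}$, and $\nu_p(j)+1\le j\le b-1$. Hence $g\circ[\pi]\circ i=0$. So $g\circ[\pi]$ factors through an element of $\pi_nLS^{2a}=\pi_{qj}LS^0=0$. This proves~\eqref{eq:periodic}.

It remains to pass from periodic to actual homotopy groups. Let $\kappa\colon P^N(p^{a+1})\to P^N$ have degree $1$ on the bottom cell and degree $p^a$ on the top cell. By the periodicity theorem~\cite{hs}, there are $l\ge1$ and a $v_1$-self map $A'$ of $P^N(p^{a+1})$ with $\kappa A'=A^l\kappa$ stably. This also holds unstably, with the same $l$, for all large $N$.

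Take $k$ large, $N=n+qk$ and $x=\theta\pi A^k\colon P^N\to S^{2a+1}$. By~\eqref{eq:periodic}, $[x]$ factors through the top cell. Since $p^a$ annihilates $\pi_*\Phi S^{2a+1}$, we get $[x\kappa]=0$. So $x\kappa(A')^t$ is null homotopic for large $t$, and
\[
 \theta\circ\alpha_{k+lt}=xA^{lt}\kappa i=x\kappa(A')^ti=0 .
\]
Applying this to $l$ consecutive values of $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
\emph{Case 1: $p$ is odd.}
By the theorems of Hilton and Serre, $\Omega X_0$ is $p$-locally a finite type product of spaces $S^{2a+1}$ and $\Omega S^{2a+1}$. The adjoint $f'$ of $f$ has finitely many nonzero components. Each is a stably trivial torsion element of $\pi_{n-1}(S^{2a+1})$ or $\pi_n(S^{2a+1})$. The adjoint of $f\circ\alpha_k$ is $f'\circ\alpha_k$, and by Lemma~\ref{lmm:alpha} all its components vanish for large $k$. As $\alpha_k$ has order $p$, it follows that $f\circ\alpha_k=0$ integrally. Take $\gamma=\alpha_k$ with $p\nmid k$.

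\smallskip
\emph{Case 2: $p=2$ and $n=7$.}
We use Toda's notation and calculations~\cite[Chapter~V]{toda}. By Hilton's theorem, $f=\sum w_b\circ\theta_b$, where the $w_b$ are basic Whitehead products and each $\theta_b\in\pi_7(S^a)$ is a stably trivial element of $2$-power order. For $a\ge4$ the torsion of $\pi_7(S^a)$ injects into the stable stem. The groups $\pi_7(S^3)$ and $\pi_7(S^2)$ have order two, with generators $\nu'\eta_6$ and $\eta_2\nu'\eta_6$. So each $\theta_b$ factors through $\nu'\eta_6$.

Let $\bar\nu\colon P^{11}(8)\to S^7$ be the suspension of an extension of $\nu_6$. Since $\pi_{10}(S^6)=0$, the map $\eta_6\bar\nu$ factors through an element of $\pi_{11}(S^6)$. This group is generated by $[\iota_6,\iota_6]$, which is killed by $\nu'$ because $S^3$ is an H-space. Thus $\nu'\eta_6\bar\nu=0$. As $\bar\nu$ is a suspension, $f\circ\bar\nu=0$.

The mod $8$ Moore spectrum has an Adams self-map of degree $8$~\cite[\S12]{adams66}. By Freudenthal's theorem it desuspends to $A\colon P^{19}(8)\to P^{11}(8)$. Put $\gamma=\bar\nu\circ A^k\circ i$. Then $f\circ\gamma=0$. Since $A$ is a $K$-theory isomorphism, the $e$-invariant of $\gamma$ has the same order as that of $\nu$, namely $4$. So $\gamma\notin\mathfrak d$.
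\end{proof}

\end{document}
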